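\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cS{\mathcal{S}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\im{\mathrm{Im}\,}
\def\tr{\mathrm{Tr}\,}

\begin{document}

\title{Wigner's theorem for all continuous invariants of Grassmann spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wigner's theorem has been extended to the Grassmann space of rank-$n$ projections of a complex Hilbert space one invariant at a time: to the transition probability by Geh\'er, to the smallest principal angle by \v{S}emrl, and to the Schatten distances by Plevnik and Rani. Here we treat all continuous invariants at once. Given any non-constant continuous function of the principal angles, we determine all maps that preserve it, without assuming injectivity, surjectivity or continuity. Up to orthocomplementation in dimension $2n$, they are induced by linear or conjugate-linear isometries, with exactly one exception: in infinite dimensions, the functions of the product of the cosines are also preserved by maps that come from the Pl\"ucker embedding. In particular, we describe the isometries of the Grassmann space for every unitarily invariant norm and for every non-discrete unitarily invariant metric.
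\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Throughout, $H$ is a complex Hilbert space with identity operator $I$, and $1\le n<\dim H$ is an integer. The \emph{Grassmann space} $P_n(H)$ consists of the self-adjoint projections of rank $n$ and carries the operator norm topology. Two of its elements $P,Q$ are described, up to unitary equivalence, by their \emph{principal angles}
$$
\measuredangle(P,Q)=(\vartheta_1,\dots,\vartheta_n),\qquad \tfrac{\pi}{2}\ge\vartheta_1\ge\dots\ge\vartheta_n\ge0,
$$
whose cosines are the $n$ largest singular values of $PQ$ (see \cite{BS}). For $n=1$ there is a single angle, and the maps that preserve it are given by the non-bijective form of Wigner's theorem.

\begin{theorem}[E.P. Wigner, see \cite{GeherWigner}]\label{W}
Let $K$ be a complex Hilbert space and let $\phi\colon P_1(H)\to P_1(K)$ satisfy $\tr\phi(P)\phi(Q)=\tr PQ$ for all $P,Q$. Then $\phi(P)=VPV^*$ for some linear or conjugate-linear isometry $V\colon H\to K$.
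\end{theorem}

This is usually stated for $K=H$. The general case follows, since by Parseval's identity the image of an orthonormal basis spans a copy of $H$ that supports the whole range of $\phi$.

For $n\ge2$ there are many ways to compare two projections, and each of them poses its own preserver problem. Moln\'ar \cite{Molnar1,Molnar2} solved it for the full system of angles. Geh\'er then showed that the single number $\tr PQ=\sum_j\cos^2\vartheta_j$ is enough.

\begin{theorem}[G.P. Geh\'er, \cite{Geher}]\label{G}
If $\varphi\colon P_n(H)\to P_n(H)$ satisfies $\tr\varphi(P)\varphi(Q)=\tr PQ$ for all $P,Q$, then there is a linear or conjugate-linear isometry $V\colon H\to H$ such that either
\begin{equation}\label{regular}
\varphi(P)=VPV^*\qquad(P\in P_n(H)),
\end{equation}
or $\dim H=2n$ and
\begin{equation}\label{perp}
\varphi(P)=I-VPV^*\qquad(P\in P_n(H)).
\end{equation}
\end{theorem}

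\v{S}emrl \cite{Semrl} reached the same conclusion for maps that preserve the smallest angle $\vartheta_n$, provided $\dim H\ge2n$. In metric terms, Theorem \ref{G} describes the Hilbert--Schmidt isometries of $P_n(H)$. Surjective isometries were determined for the operator norm in \cite{BJM,GS} and for the other Schatten norms in \cite{Qian}. Very recently surjectivity was removed from these results, which answered a question left open in \cite{Geher}.

\begin{theorem}[L. Plevnik and J. Rani, \cite{PR}]\label{PR}
For $0<p\le\infty$, every map of $P_n(H)$ into itself that preserves the Schatten $p$-distance $\|P-Q\|_p$ has the form \eqref{regular} or \eqref{perp}.
\end{theorem}

The proofs of these results depend on the formula for the preserved quantity. Our purpose is to show that no formula is needed. Call a function $f\colon P_n(H)\times P_n(H)\to\R$ \emph{invariant} if $f(UPU^*,UQU^*)=f(P,Q)$ for all unitaries $U$, that is, if it depends only on the principal angles. Let $\wedge^nH$ be the $n$th antisymmetric tensor power of $H$. For $P\in P_n(H)$ the operator $\wedge^nP$ is a rank-one projection on $\wedge^nH$, and $P\mapsto\wedge^nP$ is the \emph{Pl\"ucker embedding}.

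\begin{maintheorem}
Let $f$ be a non-constant continuous invariant function. An arbitrary map $\varphi\colon P_n(H)\to P_n(H)$ satisfies
\begin{equation}\label{pres}
f(\varphi(P),\varphi(Q))=f(P,Q)\qquad(P,Q\in P_n(H))
\end{equation}
if and only if one of the following holds, where $V\colon H\to H$ is a linear or conjugate-linear isometry.
\begin{itemize}
\item[(i)] $\varphi$ has the form \eqref{regular}.
\item[(ii)] $\dim H=2n$ and $\varphi$ has the form \eqref{perp}.
\item[(iii)] $\dim H=2n$, $f(I-P,Q)=f(P,Q)$ for all $P,Q$, and for each $P$ we have $\varphi(P)\in\{VPV^*,\,I-VPV^*\}$.
\item[(iv)] $\dim H=\infty$, $n\ge2$, $f$ depends only on $\prod_j\cos\vartheta_j$, and
\begin{equation}\label{plucker}
\varphi(P)=S+W(\wedge^nP)W^*\qquad(P\in P_n(H))
\end{equation}
for some $S\in P_{n-1}(H)$ and some linear or conjugate-linear isometry $W\colon\wedge^nH\to\ker S$.
\end{itemize}
\end{maintheorem}

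Maps of the form \eqref{plucker} exist whenever $\dim H=\infty$, because then $\dim\wedge^nH=\dim H$. They are not of the form \eqref{regular}, as all their values dominate $S$. Thus the analogue of Theorem \ref{PR} fails for the \emph{Fubini--Study distance} $\arccos\prod_j\cos\vartheta_j$, and this is essentially the only metric for which it fails.

\begin{corollary}\label{norms}
For every unitarily invariant norm on the finite-rank operators of $H$, each isometry of $P_n(H)$ into itself has the form \eqref{regular} or \eqref{perp}.
\end{corollary}

\begin{corollary}\label{metrics}
Let $\delta$ be an invariant metric on $P_n(H)$ that does not induce the discrete topology. Then each $\delta$-isometry of $P_n(H)$ into itself has the form \eqref{regular} or \eqref{perp}, unless $\dim H=\infty$, $n\ge2$ and $\delta$ is a function of the Fubini--Study distance. In that case the further isometries are exactly the maps \eqref{plucker}.
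\end{corollary}

Theorems \ref{G} and \ref{PR} and the theorems of Moln\'ar and \v{S}emrl are special cases of the Main Theorem, and we do not use them. It also covers the Ky Fan norms, the geodesic distance and the other metrics of \cite{QZL}, any single angle $\vartheta_j$ that is not identically zero, and functions that are constant near the diagonal.

None of the hypotheses can simply be dropped. Every map preserves a constant function, and every injection preserves the discrete metric. For projections of infinite rank there is a counterexample in \cite{Semrl}. We do not treat real spaces, where the statement would have to change: on $P_1(\R^2)$ one may rotate each line by its own multiple of $\pi/3$ without changing $\cos6\vartheta_1$.

The proof has three steps. First we show that the maps satisfying \eqref{pres} are equicontinuous. This rests on the familiar fact that a ball in a Hilbert space contains no long separated trees (see \cite{James}, and \cite{RST} for the related notion in learning theory). Next, a Wirtinger-type inequality on the flat tori of $P_n(H)$ shows that adjacent pairs are preserved together with their angle. Finally we use the method of stars and tops, which goes back to Chow \cite{Chow} and was applied to Wigner-type theorems by Pankov \cite{Pankov,Pankovbook}. The alternative between \eqref{regular} and \eqref{plucker} parallels Westwick's description \cite{Westwick} of the linear maps that preserve decomposable vectors.

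\section{Proof of Main Theorem}

The maps \eqref{regular} and \eqref{perp} preserve all principal angles, so \eqref{pres} holds in cases (i)--(iii). Since $\tr(\wedge^nP)(\wedge^nQ)=\prod_j\cos^2\vartheta_j$, the map \eqref{plucker} satisfies
\begin{equation}\label{pluckerangles}
\measuredangle(\varphi(P),\varphi(Q))=\Big(\arccos\prod_j\cos\vartheta_j,\,0,\dots,0\Big).
\end{equation}
Hence it preserves $f$ if and only if $f$ depends only on $\prod_j\cos\vartheta_j$. It remains to show that there are no other preservers.

If $\dim H<2n$, we pass to complements as in \cite{Geher}. Put $m=\dim H-n$, so that $\dim H>2m$. The map $P\mapsto I-\varphi(I-P)$ on $P_m(H)$ preserves the function $f(I-P,I-Q)$. The theorem for rank $m$ puts this map in the form \eqref{regular} with $V$ surjective, and then $\varphi$ has this form too. So \emph{from now on we assume that $\dim H\ge2n$}.

Let $\Theta=\{\vartheta\in\R^n\colon\frac\pi2\ge\vartheta_1\ge\dots\ge\vartheta_n\ge0\}$. Given an orthonormal system $e_1,e_1',\dots,e_n,e_n'$ and $s\in(\R/\pi\Z)^n$, let $P(s)$ be the projection onto
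$$
\mathrm{span}\{\cos s_j\,e_j+\sin s_j\,e_j'\colon 1\le j\le n\}.
$$
We call the family $P(s)$ a \emph{torus}. If all $|t_j|\le\frac\pi2$, then $\measuredangle(P(s),P(s+t))$ is the decreasing rearrangement of $(|t_1|,\dots,|t_n|)$. By the two projections theorem \cite{BS}, every pair with angles $\vartheta$ equals $(P(0),P(\vartheta))$ for a suitable torus. Consequently a continuous invariant function is symmetric and uniformly continuous, and can be viewed as a continuous function on $\Theta$. We use the same letter for both. For example,
$$
h(P,Q):=\tfrac12\|P-Q\|_{HS}^2,\qquad h(\vartheta)=\sum_j\sin^2\vartheta_j .
$$
The non-zero singular values of $P-Q$ are the non-zero numbers $\sin\vartheta_j$, each taken twice. We call $P,Q$ \emph{adjacent} if $\dim(\im P\cap\im Q)=n-1$, or equivalently if $P-Q$ has rank two. Then $\measuredangle(P,Q)=(\alpha,0,\dots,0)$ with $0<\alpha\le\frac\pi2$, and we say that $P,Q$ are \emph{$\alpha$-adjacent}.

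\begin{lem}\label{pseudo}
Let $\delta$ be an invariant pseudometric on $P_n(H)$, not necessarily continuous, and let $P,Q\in P_n(H)$ with $Q\notin\{P,I-P\}$. Then there is an $\varepsilon>0$ such that $\delta(P',Q')\le2n\,\delta(P,Q)$ whenever $\|P'-Q'\|<\varepsilon$.
\end{lem}

\begin{proof}
An operator that commutes with all rank-one projections commuting with $P$ is scalar on $\im P$ and on $\ker P$. So some rank-one projection $\p$ commutes with $P$ but not with $Q$. Put $Q_t=e^{it\p}Qe^{-it\p}$. Then
$$
\delta(Q,Q_t)\le\delta(Q,P)+\delta(P,Q_t)=2\delta(P,Q).
$$
Both $\im Q$ and $\im Q_t$ contain $\im Q\cap\ker\p$, so $Q_t$ is equal or adjacent to $Q$. Moreover $Q_0=Q\ne Q_\pi$. By continuity of $t\mapsto Q_t$ and invariance, there is an $\alpha_0>0$ such that $\delta\le2\delta(P,Q)$ on all $\alpha$-adjacent pairs with $\alpha\le\alpha_0$. If $\vartheta_1\le\alpha_0$, we can move from $P(0)$ to $P(\vartheta)$ in at most $n$ such steps, changing one coordinate at a time. Thus $\varepsilon=\sin\alpha_0$ will do.
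\end{proof}

\subsection{Equicontinuity}
Let $\cS$ be the set of all maps that satisfy \eqref{pres}. It is closed under composition and contains the unitary conjugations. Define a continuous invariant pseudometric by
$$
d(P,Q)=\sup\{|f(P,R)-f(Q,R)|\colon R\in P_n(H)\}.
$$
Restricting $R$ to the range of $\psi$ gives
\begin{equation}\label{expand}
d(\psi(P),\psi(Q))\ge d(P,Q)\qquad(\psi\in\cS).
\end{equation}
Since $f$ is symmetric and non-constant, $d$ is not identically zero. As $P_n(H)$ is connected, Lemma \ref{pseudo} shows that $d(P,Q)=0$ forces $Q\in\{P,I-P\}$. Call $f$ \emph{even} if $\dim H=2n$ and $f(I-P,R)=f(P,R)$ for all $P,R$. Then the zero set of $d$ in $\Theta$ is $\{0,(\frac\pi2,\dots,\frac\pi2)\}$ if $f$ is even, and $\{0\}$ otherwise.

For surjective $\psi$ there is equality in \eqref{expand}. The next lemma is our substitute for surjectivity.

\begin{lem}\label{equi}
For every $\rho>0$ there is an $\eta>0$ such that $d(P,Q)<\eta$ implies $d(\psi(P),\psi(Q))\le\rho$ for all $\psi\in\cS$.
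\end{lem}

\begin{proof}
Suppose that this fails for some $\rho$. Composing with unitary conjugations, we see that for every $P$ and every $\eta>0$ there are $P'$ and $\psi\in\cS$ with
\begin{equation}\label{split}
d(P,P')<\eta,\qquad d(\psi(P),\psi(P'))>\rho .
\end{equation}
By a \emph{labelled tree} we mean a finite rooted binary tree with a projection $P_a\in P_n(H)$ at each leaf $a$ and a projection $R_x\in P_n(H)$ at each inner vertex $x$, such that
\begin{equation}\label{tree}
f(P_a,R_x)-f(P_b,R_x)>\rho
\end{equation}
whenever $a$ lies in the left subtree of $x$ and $b$ lies in the right one. A single labelled vertex is an example.

Any leaf $a$ of a labelled tree can be split. Indeed, there are finitely many inequalities \eqref{tree} and they are strict. So for some $\eta>0$ they remain true when $P_a$ is replaced by any $P'$ with $d(P_a,P')<\eta$. Choose $P'$ and $\psi$ as in \eqref{split} for $P=P_a$, and choose $R$ with $|f(\psi(P_a),R)-f(\psi(P'),R)|>\rho$. Apply $\psi$ to all the labels. Then make $a$ an inner vertex with label $R$, whose children carry $\psi(P_a)$ and $\psi(P')$ in the appropriate order. As $\psi$ preserves $f$, the result is a labelled tree. Repeating this, we obtain complete labelled trees of every depth $k$.

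Now consider the continuous invariant functions of the form $\langle u(P),v(Q)\rangle$, where $u,v$ are bounded maps from $P_n(H)$ into a real Hilbert space. Direct sums and tensor products show that they form a unital algebra. It contains the functions $\tr(\wedge^lP)(\wedge^lQ)$, $1\le l\le n$. These are the elementary symmetric polynomials in $\cos^2\vartheta_1,\dots,\cos^2\vartheta_n$, so they separate the points of $\Theta$. By the Stone--Weierstrass theorem there are maps $u,v$, bounded in norm by some $c>0$, such that
$$
|f(P,Q)-\langle u(P),v(Q)\rangle|\le\rho/4\qquad(P,Q\in P_n(H)).
$$
In a complete labelled tree of depth $k$, let $m_x$ be the mean of $u(P_a)$ over the leaves $a$ of the subtree rooted at $x$. If $y,z$ are the left and right children of $x$, then \eqref{tree} gives $\langle m_y-m_z,v(R_x)\rangle>\rho/2$. Therefore
$$
\frac{\|m_y\|^2+\|m_z\|^2}{2}=\|m_x\|^2+\frac{\|m_y-m_z\|^2}{4}\ge\|m_x\|^2+\frac{\rho^2}{16c^2}.
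$$
Averaging over each level in turn yields $c^2\ge k\rho^2/(16c^2)$, which is false for large $k$.
\end{proof}

We say that a set $L\subseteq\Theta$ is \emph{stable} under a map $\psi$ if $\measuredangle(P,Q)\in L$ implies $\measuredangle(\psi(P),\psi(Q))\in L$.

\begin{lem}\label{stable}
{\rm(a)} If $f$ is not even, then every $\varphi\in\cS$ is continuous. If $f$ is even, then for every $\varphi\in\cS$ there is a continuous $\varphi_0\in\cS$ with $\varphi_0(P)\in\{\varphi(P),I-\varphi(P)\}$ for all $P$.

{\rm(b)} Every neighbourhood of $0$ in $\Theta$ contains a non-empty compact set $L$ with $0\notin L$ that is stable under all continuous maps in $\cS$.
\end{lem}

\begin{proof}
(a) If $f$ is not even, then $d$ vanishes only at the point $0$ of the compact set $\Theta$. So $d$ induces the norm topology, and Lemma \ref{equi} applies. Suppose that $f$ is even, and let $q\colon P_n(H)\to Y$ be the two-sheeted covering that identifies $P$ with $I-P$. Then $d$ is a metric on $Y$, and by compactness it induces the quotient topology. By Lemma \ref{equi} the map $q\circ\varphi$ is continuous. The complex Grassmann manifold $P_n(H)$ is simply connected, so $q\circ\varphi$ has a continuous lift $\varphi_0$. Since $f$ is even and symmetric, $\varphi_0\in\cS$.

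(b) Fix $0<r<\frac\pi2$, and take $\rho>0$ such that $d>\rho$ on the compact set $\{\vartheta\in\Theta\colon\vartheta_1=r\}$. Let $\eta$ be given by Lemma \ref{equi}. Choose $\vartheta^0\ne0$ so close to $0$ that $d(\vartheta^0)>0$ and $d(t\vartheta^0)<\eta$ for $0\le t\le1$. Put
$$
L_0=\{\measuredangle(\psi(P),\psi(Q))\colon\psi\in\cS\text{ continuous},\ \measuredangle(P,Q)=\vartheta^0\}.
$$
For any torus and any continuous $\psi\in\cS$, the path $t\mapsto\measuredangle(\psi(P(0)),\psi(P(t\vartheta^0)))$ starts at $0$, and $d\le\rho$ along it. Hence $\vartheta_1<r$ on $L_0$. Also $d\ge d(\vartheta^0)$ on $L_0$ by \eqref{expand}. So the closure $L$ of $L_0$ lies in $\{\vartheta_1\le r\}$ and misses $0$.

Pairs with the same angles are unitarily equivalent, and $\cS$ is closed under composition. Thus $L_0$ is stable under every continuous $\psi\in\cS$. On any torus, $\measuredangle(\psi(P(0)),\psi(P(\vartheta)))$ depends continuously on $\vartheta$, so $L$ is stable as well.
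\end{proof}

\subsection{Adjacent pairs}
The function $f$ plays no part in this subsection or in the next one.

\begin{lem}\label{adjacent}
Let $\varphi\colon P_n(H)\to P_n(H)$ be continuous and finite-to-one. Suppose that every neighbourhood of $0$ in $\Theta$ contains a non-empty compact set that misses $0$ and is stable under $\varphi$. Then for every $\alpha\in(0,\frac\pi2]$ the map $\varphi$ sends $\alpha$-adjacent pairs to $\alpha$-adjacent pairs.
\end{lem}

\begin{proof}
Fix a torus, with normalised Haar measure $ds$. Expand $\varphi(P(s))$ into a Fourier series $\sum_{k\in\Z^n}A_ke^{2ik\cdot s}$ with Hilbert--Schmidt coefficients. Parseval's identity gives
$$
\int h\big(\varphi(P(s)),\varphi(P(s+t))\big)\,ds=\sum_k\|A_k\|_{HS}^2\,\big(1-\cos(2k\cdot t)\big).
$$
For $\vartheta\in\Theta$, let $E(\vartheta)$ be the average of this quantity as $t$ runs through the images of $\vartheta$ under all permutations and sign changes of the coordinates. Thus $E(\vartheta)$ is an average of values $h(\varphi(P),\varphi(Q))$ with $\measuredangle(P,Q)=\vartheta$, and
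\begin{equation}\label{E}
E(\vartheta)=\sum_ka_k\Big(1-\prod_j\cos2k_j\vartheta_j\Big),
\end{equation}
where $a_k$ is the mean of $\|A_l\|_{HS}^2$ over the permutations $l$ of $k$. The number $\kappa=2\sum_ka_kk_j^2\in[0,\infty]$ does not depend on $j$.

We claim that $\kappa\le1$. All terms in \eqref{E} are non-negative, so for every finite permutation-invariant set $\Lambda\subset\Z^n$ we have
$$
E(\vartheta)\ge\Big(2\sum_{k\in\Lambda}a_kk_1^2\Big)|\vartheta|^2+O(|\vartheta|^4)\qquad(\vartheta\to0).
$$
Hence $\liminf_{\vartheta\to0}E(\vartheta)/h(\vartheta)\ge\kappa$. On the other hand, if $\vartheta$ is a maximum point of $h$ on a compact stable set, then $E(\vartheta)\le h(\vartheta)$. By hypothesis there are such points $\vartheta\ne0$ arbitrarily close to $0$, and the claim follows.

Next, for all $k\in\Z^n$ and $\vartheta\in\Theta$ we have
\begin{equation}\label{wirtinger}
1-\prod_j\cos2k_j\vartheta_j\ \le\ 2\sum_j\sin^2k_j\vartheta_j\ \le\ 2\sum_jk_j^2\sin^2\vartheta_j .
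\end{equation}
The first inequality follows by induction from $1-xy=(1-x)+(1-y)-(1-x)(1-y)$, and it is strict if at least two of the numbers $\sin k_j\vartheta_j$ are non-zero. The second is the estimate $|\sin k_j\vartheta_j|\le|k_j|\sin\vartheta_j$, which is strict if $|k_j|\ge2$ and $\vartheta_j>0$. Multiplying \eqref{wirtinger} by $a_k$ and summing, we get $E\le\kappa h\le h$.

Now fix one non-empty compact stable set $L$ with $0\notin L$, and let $\vartheta$ be any \emph{minimum} point of $h$ on $L$. All the values averaged in $E(\vartheta)$ are at least $h(\vartheta)$, and they depend continuously on $s$. So they all equal $h(\vartheta)$, and equality holds throughout \eqref{wirtinger} whenever $a_k>0$. The torus was arbitrary, $\vartheta_1>0$, and $a_k$ is permutation-invariant. We conclude the following.
\begin{itemize}
\item[(A)] If $\measuredangle(P,Q)=\vartheta$, then $\measuredangle(\varphi(P),\varphi(Q))$ is again a minimum point of $h$ on $L$.
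\item[(B)] On every torus, $A_k\ne0$ implies $|k_j|\le1$ for all $j$.
\item[(C)] If $n\ge2$ and $\vartheta_2>0$, then on every torus $A_k\ne0$ implies that $k$ has at most one non-zero coordinate.
\end{itemize}

By (B), the function $g(t)=\varphi(P(t,0,\dots,0))$ is a linear combination of $1$, $\cos2t$ and $\sin2t$ with operator coefficients. Therefore
$$
g(t+\tfrac\alpha2)-g(t-\tfrac\alpha2)=\sin\alpha\cdot g'(t).
$$
If the conclusion of the lemma holds for one value of $\alpha$, then $g'(t)$ has rank two and $\|g'(t)\|_{HS}^2=2$ for every $t$ and every torus. The conclusion then holds for all $\alpha$. So it is enough to find one such value.

If every minimum point of $h$ on $L$ has only one non-zero coordinate, then there is a unique minimum point $(\alpha,0,\dots,0)$, and we are done by (A). Otherwise $n\ge2$, and (B) and (C) show that on every torus
\begin{equation}\label{affine}
\varphi(P(s))=A_0+\sum_j(B_j\cos2s_j+C_j\sin2s_j).
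\end{equation}
We prove that in this case $\alpha=\frac\pi2$ works.

Let $M_1,\dots,M_n$ be mutually orthogonal two-dimensional subspaces. For $\p_j\in P_1(M_j)$, let $\p_j'$ be its complement in $M_j$. Any two projections of the form $\p_1+\dots+\p_n$ lie on a common torus with $e_j,e_j'\in M_j$. On this torus, adding $\frac\pi2$ to $s_j$ replaces $\p_j$ by $\p_j'$. It follows from \eqref{affine} that $A=\varphi(\sum_j\p_j)+\varphi(\sum_j\p_j')$ does not depend on the $\p_j$, that
$$
\Gamma_j(\p_j)=\varphi\Big(\p_j+\sum_{i\ne j}\p_i\Big)-\varphi\Big(\p_j'+\sum_{i\ne j}\p_i\Big)
$$
depends only on $\p_j$, and that $2\varphi(\sum_j\p_j)=A+\sum_j\Gamma_j(\p_j)$. Since $\varphi(\sum_j\p_j)\le A$, all these operators are supported on $N_0=\im A$, and $\dim N_0\le2n$.

We work on $N_0$ and put $D=A-I$. As $\Gamma_j(\p_j')=-\Gamma_j(\p_j)$, we have $(D+\sum_j\pm\Gamma_j(\p_j))^2=I$ for every choice of signs. Hence $D,\Gamma_1(\p_1),\dots,\Gamma_n(\p_n)$ anticommute pairwise, and
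$$
D^2+\sum_j\Gamma_j(\p_j)^2=I .
$$
In particular, $G_j=\Gamma_j(\p_j)^2$ does not depend on $\p_j$. Moreover $G_j\ne0$, since otherwise $\varphi(\sum_i\p_i)$ would be independent of $\p_j$, whereas $\varphi$ is finite-to-one.

If $\p,\q\in P_1(M_j)$ make the angle $\frac\pi4$, then on a suitable torus $\Gamma_j$ takes the values $\Gamma_j(\p)\cos2s_j+\Gamma_j(\q)\sin2s_j$. Their square is constant, so $\Gamma_j(\p)$ and $\Gamma_j(\q)$ anticommute. Each $M_j$ contains three lines at mutual angles $\frac\pi4$, for instance those spanned by $e_j$, $e_j+e_j'$ and $e_j+ie_j'$. We thus obtain $3n$ pairwise anticommuting self-adjoint operators, three with square $G_j$ for each $j$. The $G_j$ commute with these operators, with $D$, and with each other.

Decompose $N_0$ into the joint eigenspaces $N$ of $G_1,\dots,G_n$, and let $r_N$ be the number of indices $j$ with $G_j\ne0$ on $N$. Then $N$ is a module over the complex Clifford algebra with $3r_N$ generators, so
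$$
\dim N\ge2^{\lfloor3r_N/2\rfloor}\ge2r_N ,
$$
and the last inequality is strict unless $r_N=1$. But $\sum_Nr_N\ge n$ and $\sum_N\dim N\le2n$. Hence each $G_j$ is non-zero on exactly one joint eigenspace, this space has dimension two, and the other $G_i$ vanish on it. There $G_j=\lambda I$ and $D^2=(1-\lambda)I$ for some $\lambda>0$. If $\lambda\ne1$, then $D$ would be a fourth Clifford generator on a two-dimensional space, which is impossible. So $G_j$ is a projection of rank two. This means that $\Gamma_j(\p_j)$ has rank two and $\|\Gamma_j(\p_j)\|_{HS}^2=2$. Every $\frac\pi2$-adjacent pair has the form $\p_1+\sum_{i>1}\p_i$, $\p_1'+\sum_{i>1}\p_i$ for suitable $M_1,\dots,M_n$, so its image is $\frac\pi2$-adjacent.
\end{proof}

\subsection{Stars and tops}
To recognise the Pl\"ucker embedding we use Calabi's rigidity theorem.

\begin{theorem}[E. Calabi, \cite{Calabi}]\label{C}
Let $X$ be a connected complex manifold, and let $\psi_i\colon X\to P_1(K_i)$, $i=1,2$, be holomorphic immersions into the projective spaces of complex Hilbert spaces. Suppose that they pull back the Fubini--Study metrics to the same metric on $X$, and that the lines in the range of $\psi_1$ span a dense subspace of $K_1$. Then $\psi_2(x)=W\psi_1(x)W^*$ $(x\in X)$ for some linear isometry $W\colon K_1\to K_2$.
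\end{theorem}

\begin{lem}\label{chow}
Let $\varphi\colon P_n(H)\to P_n(H)$ be a continuous map that sends $\alpha$-adjacent pairs to $\alpha$-adjacent pairs for every $\alpha$. Then $\varphi$ has the form \eqref{regular}, or $\dim H=2n$ and $\varphi$ has the form \eqref{perp}, or $\dim H=\infty$, $n\ge2$ and $\varphi$ has the form \eqref{plucker}.
\end{lem}

\begin{proof}
For $n=1$ this is Theorem \ref{W}, so let $n\ge2$. The \emph{star} of $S\in P_{n-1}(H)$ and the \emph{top} of $T\in P_{n+1}(H)$ are the sets
$$
\{S+\p\colon\p\in P_1(\ker S)\}\qquad\text{and}\qquad\{T-\p\colon\p\in P_1(\im T)\}.
$$
Two different elements of a star determine $S$, and two different elements of a top determine $T$. The angle between two elements equals the angle between the corresponding rank-one projections. Every set of pairwise adjacent projections lies in a star or in a top (see \cite{Chow,Pankovbook}), so this applies to the image of each star and each top.

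Each star and each top contains three pairwise $\frac\pi2$-adjacent elements $P_1,P_2,P_3$. The number $\tr\varphi(P_1)\varphi(P_2)\varphi(P_3)$ equals $n-1$ if the image lies in a star, and $n-2$ if it lies in a top. The unitary group is connected and $\varphi$ is continuous, so this number does not change when we conjugate $P_1,P_2,P_3$ by a unitary. Hence all stars are mapped into sets of one type, and all tops are mapped into sets of one type. This leaves three cases.

\smallskip
\emph{Case 1: stars go into stars and tops into tops.} Let $\varphi$ map the star of $S$ into the star of $\hat S$, and the top of $T$ into the top of $\hat T$. Theorem \ref{W}, applied to $\p\mapsto\hat T-\varphi(T-\p)$, gives a unitary or antiunitary operator $V_T\colon\im T\to\im\hat T$ with $\varphi(P)=V_TPV_T^*$ for all $P\le T$. If $S\le T$, then $S$ is the meet of two elements of the top of $T$, and so $\hat S=V_TSV_T^*$. For a rank-one $\p$ and $P\in P_n(H)$ with $\p\le P\le T$ we obtain
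$$
V_T\p V_T^*=\varphi(P)-\widehat{P-\p}.
$$
Thus $V_T\p V_T^*=V_{T'}\p V_{T'}^*$ whenever $T,T'\ge\p$ have a meet of rank $n$. Any two elements of $P_{n+1}(H)$ above $\p$ are joined by a finite chain of such steps, so $\phi(\p)=V_T\p V_T^*$ does not depend on the choice of $T\ge\p$. Any two rank-one projections lie below a common $T$, hence $\phi$ satisfies the hypothesis of Theorem \ref{W}, and $\phi(\p)=V\p V^*$. Writing $P$ as a sum of $n$ rank-one projections gives \eqref{regular}.

\smallskip
\emph{Case 2: stars go into tops and tops into stars.} A star contains $\dim H-n+1$ pairwise $\frac\pi2$-adjacent elements, while a top contains at most $n+1$. So $\dim H=2n$. Case 1 now applies to $P\mapsto I-\varphi(P)$ and gives \eqref{perp}.

\smallskip
\emph{Case 3: stars and tops go into sets of the same type.} If $S\le T$, then the star of $S$ and the top of $T$ share more than one element, so they are mapped into the same star or the same top. Any two elements of $P_{n-1}(H)$ are joined by a finite chain in which consecutive members lie below a common $T$. Hence the whole range of $\varphi$ lies in one star or one top. Accordingly we write
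$$
\varphi(P)=S_0+\psi(P),\ \ K=\ker S_0,\qquad\text{or}\qquad\varphi(P)=T_0-\psi(P),\ \ K=\im T_0,
$$
where $\psi\colon P_n(H)\to P_1(K)$ is continuous and preserves the angle of adjacent pairs.

By Theorem \ref{W}, for each $S$ the map $\p\mapsto\psi(S+\p)$ is induced by a linear or a conjugate-linear isometry. Which of the two occurs is decided by whether it preserves or conjugates a non-real number $\tr\p_1\p_2\p_3$. By the connectedness argument used above, the answer is the same for all $S$. After composing $\psi$ with a conjugation of $K$ if necessary, we may assume that all these isometries are linear. Then $\psi$ is holomorphic on each star.

Let $M\subseteq H$ be a subspace with $2n\le\dim M<\infty$. The complex manifold $P_n(M)$ has the standard charts in which an operator $Z\colon\im P\to M\ominus\im P$ represents its graph. If $X$ has rank one, the complex line $z\mapsto Z+zX$ is a holomorphic curve in a star, because all these graphs contain the graph of $Z$ over $\ker X$. So $\psi$ is continuous and holomorphic in each matrix entry of $Z$ separately. By Osgood's lemma it is holomorphic on $P_n(M)$.

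The Pl\"ucker embedding of $P_n(M)$ is holomorphic too, and on each star it is also induced by a linear isometry. Hence the two pull-backs of the Fubini--Study metrics give the same length to every rank-one tangent vector $X$. They are Hermitian forms on a tensor product of two spaces and agree on elementary tensors, so polarisation in each factor shows that they coincide. Theorem \ref{C} now gives a linear isometry $W_M\colon\wedge^nM\to K$ with
$$
\psi(P)=W_M(\wedge^nP)W_M^*\qquad(P\in P_n(M)).
$$
This isometry is unique up to a scalar of modulus one. Indeed, another one sends each non-zero decomposable vector $\xi$ to $c(\xi)W_M\xi$ for some scalar $c(\xi)$. If $\xi,\xi'$ represent adjacent subspaces, then $\xi+\xi'$ is decomposable, which forces $c(\xi)=c(\xi')$. So $c$ is constant.

Fix a decomposable unit vector $\xi_0$, and normalise the $W_M$ with $\xi_0\in\wedge^nM$ so that they agree at $\xi_0$. They are then compatible, and they extend to a linear isometry $W\colon\wedge^nH\to K$ with $\psi(P)=W(\wedge^nP)W^*$ for all $P$. If $\dim H=m$ were finite, we would get $\binom mn\le\dim K\le m$, which is false for $m\ge2n\ge4$. So $H$ and $K$ are infinite-dimensional. This rules out $K=\im T_0$, and undoing the conjugation we arrive at \eqref{plucker}.
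\end{proof}

\subsection{Completion of the proof}
Let $\varphi\in\cS$. If $f$ is even, take $\varphi_0$ from Lemma \ref{stable}(a). Otherwise put $\varphi_0=\varphi$. In both cases $\varphi_0\in\cS$ is continuous, and by \eqref{expand} it is at most two-to-one. By Lemma \ref{stable}(b) it satisfies the hypotheses of Lemma \ref{adjacent}, so Lemma \ref{chow} applies to it.

If $f$ is even, then $\dim H=2n$. So $\varphi_0$ has the form \eqref{regular} or \eqref{perp}, and $\varphi$ is as in (iii). If $f$ is not even, then $\varphi$ itself has the form \eqref{regular}, \eqref{perp} or \eqref{plucker}. In the last case \eqref{pluckerangles} shows that $f$ depends only on $\prod_j\cos\vartheta_j$. This proves the Main Theorem. \qed

\begin{proof}[Proof of Corollary \ref{norms}]
Let $f(P,Q)$ be the norm of $P-Q$. This function is invariant and non-constant. It is continuous, because on operators of rank at most $2n$ all unitarily invariant norms are equivalent. Case (iii) is excluded since $f(I-P,P)\ne f(P,P)$. To exclude (iv), let $\dim H=\infty$ and $n\ge2$. By homogeneity,
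$$
f(\alpha,0,\dots,0)=c_1\sin\alpha,\qquad f(\alpha,\alpha,0,\dots,0)=c_2\sin\alpha
$$
with constants $c_1,c_2>0$. If $f$ depended only on $\prod_j\cos\vartheta_j$, we would have $c_2\sin\alpha=c_1\sqrt{1-\cos^4\alpha}$, that is, $c_2=c_1\sqrt{1+\cos^2\alpha}$ for all $\alpha\in(0,\frac\pi2]$. This is impossible. The same argument applies to the Schatten quasi-norms with $0<p<1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{metrics}]
Passing to complements, we may assume that $\dim H\ge2n$. Since $\delta$ is not discrete, there are pairs with $Q\notin\{P,I-P\}$ for which $\delta(P,Q)$ is arbitrarily small. By Lemma \ref{pseudo}, $\delta(P',Q')\to0$ as $\|P'-Q'\|\to0$, so $\delta$ is continuous by the triangle inequality. The Main Theorem applies to $f=\delta$, and (iii) is excluded because $\delta(I-P,P)\ne\delta(P,P)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJM} F. Botelho, J. Jamison and L. Moln\'ar, \emph{Surjective isometries on Grassmann spaces}, J. Funct. Anal. \textbf{265} (2013), 2226--2238.

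\bibitem{BS} A. B\"ottcher and I.M. Spitkovsky, \emph{A gentle guide to the basics of two projections theory}, Linear Algebra Appl. \textbf{432} (2010), 1412--1459.

\bibitem{Calabi} E. Calabi, \emph{Isometric imbedding of complex manifolds}, Ann. of Math. \textbf{58} (1953), 1--23.

\bibitem{Chow} W.-L. Chow, \emph{On the geometry of algebraic homogeneous spaces}, Ann. of Math. \textbf{50} (1949), 32--67.

\bibitem{GeherWigner} G.P. Geh\'er, \emph{An elementary proof for the non-bijective version of Wigner's theorem}, Phys. Lett. A \textbf{378} (2014), 2054--2057.

\bibitem{Geher} G.P. Geh\'er, \emph{Wigner's theorem on Grassmann spaces}, J. Funct. Anal. \textbf{273} (2017), 2994--3001.

\bibitem{GS} G.P. Geh\'er and P. \v{S}emrl, \emph{Isometries of Grassmann spaces}, J. Funct. Anal. \textbf{270} (2016), 1585--1601.

\bibitem{James} R.C. James, \emph{Some self-dual properties of normed linear spaces}, Symposium on Infinite-Dimensional Topology, Ann. of Math. Studies 69, Princeton Univ. Press, 1972, 159--175.

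\bibitem{Molnar1} L. Moln\'ar, \emph{Transformations on the set of all $n$-dimensional subspaces of a Hilbert space preserving principal angles}, Comm. Math. Phys. \textbf{217} (2001), 409--421.

\bibitem{Molnar2} L. Moln\'ar, \emph{Maps on the $n$-dimensional subspaces of a Hilbert space preserving principal angles}, Proc. Amer. Math. Soc. \textbf{136} (2008), 3205--3209.

\bibitem{Pankov} M. Pankov, \emph{Geometric version of Wigner's theorem for Hilbert Grassmannians}, J. Math. Anal. Appl. \textbf{459} (2018), 135--144.

\bibitem{Pankovbook} M. Pankov, \emph{Wigner-Type Theorems for Hilbert Grassmannians}, London Math. Soc. Lecture Note Ser. 460, Cambridge Univ. Press, 2020.

\bibitem{PR} L. Plevnik and J. Rani, \emph{Schatten isometries of Grassmann spaces}, arXiv:2611.19919 (2026).

\bibitem{Qian} W. Qian, J. Shen, W. Shi, W. Wu and W. Yuan, \emph{Surjective $L^p$-isometries on Grassmann spaces}, Sci. China Math. \textbf{66} (2023).

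\bibitem{QZL} L. Qiu, Y. Zhang and C.-K. Li, \emph{Unitarily invariant metrics on the Grassmann space}, SIAM J. Matrix Anal. Appl. \textbf{27} (2005), 507--531.

\bibitem{RST} A. Rakhlin, K. Sridharan and A. Tewari, \emph{Sequential complexities and uniform martingale laws of large numbers}, Probab. Theory Related Fields \textbf{161} (2015), 111--153.

\bibitem{Semrl} P. \v{S}emrl, \emph{Maps on Grassmann spaces preserving the minimal principal angle}, arXiv:2305.18982 (2023).

\bibitem{Westwick} R. Westwick, \emph{Linear transformations on Grassmann spaces}, Pacific J. Math. \textbf{14} (1964), 1123--1127.

\end{thebibliography}

\end{document}
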